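\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\eps}{\varepsilon}

\title{The $b_{10}$-periodic Adams $E_2$ page of the sphere at the prime 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Above a plane, the mod 3 Adams $E_2$ page $\Ext_A(\F_3,\F_3)$ agrees with its
localization at the class $b_{10}$ detecting $\beta_1$. Belmont posed the
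problem of computing this localization and gave a conjectural formula for its
summand of weight zero. We compute it additively in all weights. It is the Tate
cohomology of the group scheme $r^3=w_2r$, acting on the polynomial ring
$\F_3[w_2,w_3,\dots;a_0,a_1,\dots]$ by explicit fractional linear
transformations. We also give a small periodic complex that determines
$b_{10}^{-1}\Ext_P(\F_3,M)$ for every bounded below comodule $M$ of finite type
over the dual reduced powers $P$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $E_2$ page $\Ext_A(\F_p,\F_p)$ of the Adams spectral sequence for the sphere
is accessible to machines in any finite range, but few infinite regions of it
are understood. Those that are come from inverting a periodicity operator. Adams
\cite{Adams} treated $a_0$. At odd primes, Miller \cite{Miller} treated $v_1$
for the Moore spectrum, and Andrews \cite{Andrews} determined the corresponding
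region for the sphere. The next non-nilpotent class after $a_0$ in the $E_2$
page of the sphere is $b_{10}$, which detects $\beta_1$. Working in the
framework of Palmieri \cite{Palmieri}, Belmont \cite{Belmont} set out to invert
$b_{10}$ at $p=3$. In this paper we determine that localization additively.

Let $k=\F_3$, let $P$ be the algebra of dual reduced powers, and let
$Q=k[a_0,a_1,\dots]$, with $a_n$ in internal degree $2(3^n-1)$. Write $Q^f$ for
the polynomials of degree $f$, and call $f$ the \emph{weight}. There is a
standard splitting \cite[\S4.4]{Ravenel}
\begin{equation}\label{splitting}
\Ext_A^{s,t}(k,k)\cong\bigoplus_{f\geq0}\Ext_P^{s-f,t-f}(k,Q^f).
\end{equation}
Each summand agrees with its $b_{10}$-localization above a line of slope
$\frac1{23}$ \cite[Proposition 3.1]{Belmont}.

Belmont studied the summand $f=0$. Let $D=k[\xi_1]/\xi_1^3$. A $D$-comodule is a
graded vector space $N$ with an operator $\theta$ of degree $-4$ such that
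$\theta^3=0$, and
\[
\Hh^{s,t}(N):=b_{10}^{-1}\Ext_D^{s,t}(k,N)=
\begin{cases}
\ker\theta/\im\theta^2\text{ in degree }t-6s,&s\text{ even},\\
\ker\theta^2/\im\theta\text{ in degree }t-6s+2,&s\text{ odd}.
\end{cases}
\]
She computed a spectral sequence converging to $b_{10}^{-1}\Ext_P(k,k)$ through
its $E_9$ page, and conjectured that the answer is $\Hh(W)$, where
\[
W=k[w_2,w_3,\dots],\qquad |w_n|=2(3^n-5),
\]
carries the derivation $w_n\mapsto w_2^2w_{n-1}^3$
\cite[Conjecture 1.3]{Belmont}. To our knowledge no formula, even a conjectural
one, has appeared for the positive weights.

Our formula uses power series in a variable $\tau$ that satisfies
$\tau c=c^3\tau$ for all coefficients $c$. Put
\[
X=\sum_{n\geq1}w_{n+1}\tau^n,\qquad \mathbf a=\sum_{n\geq0}a_{n+1}\tau^n .
\]
Define a ring homomorphism $\varphi\mapsto\varphi^r$ from $W\otimes Q$ to
$(W\otimes Q)[r]/(r^3-w_2r)$ by comparing coefficients in
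\begin{equation}\label{action}
a_0^r=a_0,\qquad X^r=X(1+rX)^{-1},\qquad
\mathbf a^r=(\mathbf a-a_0r+a_0r^2X)(1+rX)^{-1}.
\end{equation}
Let $\theta\varphi$ be the coefficient of $r$ in $\varphi^r$, in the basis
$1,r,r^2$. This operator preserves weights, and $\theta^3=0$.

\begin{theorem}\label{main}
For all $f$, $s$ and $t$ there is an isomorphism of vector spaces
\[
b_{10}^{-1}\Ext_P^{s,t}(k,Q^f)\cong\Hh^{s,t}(W\otimes Q^f).
\]
Thus $b_{10}^{-1}\Ext_A(\F_3,\F_3)$ is additively the Tate cohomology of
$\theta$ on $\F_3[w_2,w_3,\dots;a_0,a_1,\dots]$.
\end{theorem}

The first values of $\theta$ are $\theta a_1=-a_0$, $\theta a_2=-w_2a_1$, and,
for $n\geq3$,
\[
\theta w_n=-w_2^2w_{n-1}^3+\cdots,\qquad
\theta a_n=-w_na_1-w_2w_{n-1}^3a_2+\cdots,
\]
where the omitted terms have higher degree in the $w_i$. In weight zero the
leading term is Belmont's operator, up to sign. Our proof does not use her
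conjecture or her spectral sequence.

Belmont's wider goal was to compute $b_{10}^{-1}\Ext_P(k,M)$ for all comodules
$M$. We take comodules to be graded, bounded below and of finite type. Call $M$
\emph{shallow} if the Milnor basis elements $P^0_n$ satisfy $P^0_mP^0_nM=0$ for
all $m,n\geq2$.

\begin{theorem}\label{shallow}
For shallow $M$ there is an explicit $D$-comodule structure $\E(M)$ on
$W\otimes M$ (Definition \ref{defE}) and a natural isomorphism
\[
b_{10}^{-1}\Ext_P(k,M)\cong\Hh(\E(M))
\]
that commutes with connecting homomorphisms.
\end{theorem}

For these comodules, $\E$ is a functor of the kind predicted in the first clause
of \cite[Conjecture 1.4]{Belmont}. The comodules $Q^f/a_0$ and $Q^f/(a_0,a_1)$
are shallow. So the $b_{10}$-periodic Adams $E_2$ pages of $S/3$ and $V(1)$ are
obtained by setting $a_0=0$, or $a_0=a_1=0$, in Theorem \ref{main}. For a
general comodule we have the following.

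\begin{theorem}\label{general}
Let $\Lambda$ be an exterior algebra on classes $z_n$ of bidegree
$(1,2(3^n-1))$, for $n\geq3$. For every $M$ there is a natural $2$-periodic
complex $\K(M)$, built from copies of $W\otimes M\otimes\Lambda$, with
\[
H^*\K(M)\cong b_{10}^{-1}\Ext_P(k,M)\otimes\Lambda .
\]
\end{theorem}

We do not determine the ring structure of the localization, and we do not treat
$p>3$.

\subsection{Main tool}
The formulas \eqref{action} define an action of the Oort--Tate group scheme
$\Gamma=\{r:r^3=w_2r\}$ \cite{OT}, familiar from the 3-primary Weierstrass Hopf
algebroid \cite{Bauer}. For every $M$, the space $W\otimes M$ is a comodule over
a Hopf algebroid with ring of morphisms
\[
\Sigma=W[\xi_1,\xi_2,\dots]/(\xi_n^3-w_{n+1}\xi_1),
\]
and $\Sigma$ is an extension of $\Gamma$ by an infinitesimal group. If the dual
algebra split over that of $\Gamma$, we would get an operator on $W\otimes M$
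with cube zero. Modulo $w_2$ it does split, and the resulting operator is
essentially the twisting morphism of \cite[\S8]{Belmont}, which is the model for
our construction. In general the natural candidate has a nonzero cube.

We compute this error exactly and show that it is a sum of products of central
operators. It can then be cancelled by a Koszul matrix factorization, a device
from commutative algebra \cite{Eisenbud,BEH}. This produces $\K(M)$ and a
comparison map out of $\Ext_P(k,M)$. We check that the map is an isomorphism on
a single comodule, where both sides are known.

\subsection{Outline}
Section \ref{s:model} introduces $\Gamma$, $\Sigma$ and $\E$. Section
\ref{s:inv} constructs the central operators. Section \ref{s:map} computes the
error term and builds the comparison map. Section \ref{s:iso} proves Theorems
\ref{shallow} and \ref{general}, and Section \ref{s:sphere} deduces Theorem
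\ref{main}.

\section{Overview of the model}\label{s:model}

Throughout, $\lambda=w_2$. If $a^3=0$ we write $\exp(a)=1+a+a^2/2$. We use the
degree $u=t-6s$, in which $b_{10}$ has degree zero.

\subsection{Comodules as representations}
As in \cite{Belmont}, $\xi_n$ denotes the conjugate of the Milnor generator, so
that $\Delta\xi_n=\sum\xi_i\otimes\xi_{n-i}^{3^i}$. The points of $P$ over a
commutative $k$-algebra are then the series $g=1+g_1\tau+g_2\tau^2+\cdots$,
under multiplication. Let $F(g)$ be obtained by cubing the coefficients, so
$\tau g=F(g)\tau$.

A left comodule $M$ with coaction $m\mapsto\sum m'\otimes m''$ has operators
$g_M(m)=\sum m'(g)m''$, which satisfy $(g'g)_M=g_Mg'_M$. On $Q$, the operator
$g_Q$ is the ring map
\begin{equation}\label{Qcoaction}
\textstyle\sum a_n\tau^n\longmapsto\big(\sum a_n\tau^n\big)g^{-1}.
\end{equation}

Let $\eps=\sum_{n\geq2}\eps_n\tau^n$ with all $\eps_n^3=0$. Then $\tau\eps=0$,
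and
\[
(1+\eps)_M=\prod_{n\geq2}\exp(\eps_nx_n),
\]
where $x_n=\pm P^0_n$. The $x_n$ commute, and $x_n^3=0$. For any series
$\mathbf v=\sum_{n\geq2}v_n\tau^n$ put $x(\mathbf v)=\sum v_nx_n$. The
identities $g(1+\eps)=g+\eps$ and $(1+\eps)g=g+\eps g$ give
\begin{equation}\label{conj}
(g+\eps)_M=(1+\eps)_M\,g_M,\qquad g_M\,x(\mathbf v)=x(\mathbf vg)\,g_M .
\end{equation}
(For the second formula, take $\eps=\eps_0\mathbf v$ with $\eps_0^2=0$.)

\subsection{The group $\Gamma$}
Let $\Gamma$ be the group scheme over $k[\lambda]$ with coordinate ring
$k[\lambda][r]/(r^3-\lambda r)$, where $r$ is primitive of degree 4. As a
coalgebra this is $k[\lambda]\otimes D$. So a $\Gamma$-module is a graded
$k[\lambda]$-module $N$ with a linear operator $\theta$ of cube zero, the action
being
\[
\varphi^r=\varphi+r\,\theta\varphi+r^2\theta^2\varphi/2 .
\]
The cobar complexes of $\Gamma$ and $D$ with coefficients in $N$ coincide. Hence
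$\Hh^s(N)=H^s(\Gamma;N)$ for $s>0$. Tensor products and cup products will always
be formed using $\Gamma$.

The formulas \eqref{action} define an action of $\Gamma$ on $W\otimes Q$. This
follows from $(r+r')^2=r^2-rr'+r'^2$ and
\begin{equation}\label{cocycle}
(1+r'X^r)(1+rX)=1+(r+r')X .
\end{equation}
The coefficients of $\tau$ and $\tau^2$ in $X^r$ give $\lambda^r=\lambda$ and
$w_3^r=w_3-\lambda^5r$.

Let $Y=k\{1,\xi_1,\xi_1^2\}\subset P$. If $\Gamma$ acts by
$\xi_1\mapsto\xi_1+r$, then $k[\lambda]\otimes Y$ is the regular representation.
By the shear isomorphism, $Y\otimes N$ is cofree for every $\Gamma$-module $N$,
so
\begin{equation}\label{Yacyclic}
\Hh(Y\otimes N)=0 .
\end{equation}

\subsection{The Hopf algebroid $\Sigma$}
A point of $\Sigma$ is a pair $(X,g)$ with $F(g)=1+rX$, where $r=g_1$. This
forces $r^3=\lambda r$. We regard $(X,g)$ as an arrow from $X$ to $X^r$. By
\eqref{cocycle}, arrows $(X,g)$ and $(X^r,g')$ compose to an arrow $(X,g'g)$
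with coordinate $r+r'$. Put
\[
\zeta(X,g)=g-1-(r-r^2X)\tau=\sum_{n\geq2}\zeta_n\tau^n,\qquad
\zeta_n=\xi_n+w_nr^2 .
\]
Let $\overline\Sigma=W[r]/(r^3-\lambda r)$. Each $\zeta_n^3$ lies in
$\overline\Sigma$, and $\Sigma$ is free over $\overline\Sigma$ on the monomials
in the $\zeta_n$ with exponents at most 2. In particular
\begin{equation}\label{zetacube}
\zeta_2^3=w_3r+\lambda^5r^2 .
\end{equation}
Since $\tau g=(1+rX)\tau$, we have
$(r'-r'^2X^r)\tau g=(r'+rr'X-r'^2X)\tau$, and therefore
\begin{equation}\label{zetacocycle}
\zeta(X,g'g)=\zeta(X,g)+\zeta(X^r,g')\,g .
\end{equation}

Think of $\varphi\in W\otimes M$ as an $M$-valued function of $X$, and define
\[
U:W\otimes M\to\Sigma\otimes M,\qquad (U\varphi)(X,g)=g_M\,\varphi(X^r).
\]

\begin{definition}\label{defE}
For shallow $M$, let $\E(M)$ be $W\otimes M$, with $\varphi^r$ defined as the
term of $U\varphi$ of degree zero in the $\zeta_n$.
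\end{definition}

We show in Section \ref{s:map} that $U\varphi$ has degree at most one in the
$\zeta_n$ in this case, and that $\varphi\mapsto\varphi^r$ is an action of
$\Gamma$.

\section{Invariant operators}\label{s:inv}

\subsection{A gap in the Tate cohomology of $W$}
We have
\[
X^r-X=-XrX(1+rX)^{-1},\qquad Xr=r(\lambda^2\tau+\lambda^4w_3\tau^2+\cdots),
\]
and all coefficients of $Xr$ are divisible by $\lambda^2r$. Hence
$\varphi^r\equiv\varphi\pmod{\lambda^2r}$ for all $\varphi\in W$. So
$\theta=\lambda^2\delta$ on $W$, for a $k[\lambda]$-linear operator $\delta$
with $\delta^3=0$. The derivation
\[
\delta_0=-\sum_{n\geq3}w_{n-1}^3\,\partial/\partial w_n
\]
raises polynomial degree by 2, and by the same formulas all terms of
$\delta-\delta_0$ raise it by more.

\begin{lemma}\label{gap}
Let $m>n\geq3$, and let $\varphi\in W$ have degree $d=2(3^m-3^n)-20$. If
$\delta^2\varphi=0$, then $\varphi\in\delta W$.
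\end{lemma}

\begin{proof}
It suffices to prove this for $\delta_0$. Indeed, the part of $\varphi$ of least
polynomial degree is then $\delta_0\psi$ for some $\psi$, we may replace
$\varphi$ by $\varphi-\delta\psi$, and the process stops because $W$ has finite
type.

As in \cite[\S4]{Belmont}, we decompose $W$ as a module over
$k[\delta_0]/\delta_0^3$:
\[
W=k\{1,\lambda,\lambda^2\}\otimes\bigotimes_{i\geq3}W_i,\qquad
W_i=k[w_{i-1}^3]\{1,w_i,w_i^2\}.
\]
Each $W_i$ is the sum of $k$, $k\{w_i,w_{i-1}^3\}$ and a free module. So $W$ is
the sum of a free module and the modules
$\lambda^j\bigotimes_{i\in I}k\{w_i,w_{i-1}^3\}$, where $j\leq2$ and $I$ is a
finite set of integers $\geq3$. If all $i\in I$ are less than $m$, such a module
lies in degrees at most $3^m-21$, which is less than
$4\cdot3^{m-1}-20\leq d$. Otherwise it lies in degrees at least
$2\cdot3^m-30>d$. Thus only the free summand meets degree $d$.
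\end{proof}

\subsection{The ring $Z$}
Let $Z$ be the graded completion of $W[x_2,x_3,\dots]/(x_n^3)$, where
$|x_n|=-2(3^n-1)$. Its homogeneous elements are possibly infinite
$W$-linear combinations of monomials. Let $\m$ be the closed ideal generated by
the $x_n$. The ring $Z$ acts on $W\otimes M$ because $M$ is bounded below, and
$M$ is shallow exactly when $\m^2$ acts as zero.

Extend the action of $\Gamma$ on $W$ to $Z$ by
$x(\mathbf v)^r=x(\mathbf v^rg)$, for series $\mathbf v$ with coefficients in
$W$. This depends only on $r$, since
\begin{equation}\label{xaction}
x_n^r=x(\tau^ng)=x_n+\lambda^{(3^{n-1}-1)/2}\,r\sum_{i\geq1}
w_{i+1}^{3^{n-1}}x_{n+i}.
\end{equation}
It is an action because arrows compose. By \eqref{conj},
\begin{equation}\label{Ulinear}
U(a\varphi)=a^r\,U\varphi\qquad(a\in Z).
\end{equation}
Since $X^r\tau g=X\tau$, the elements
\[
\sigma=x(X\tau)=\sum_{n\geq2}w_nx_n,\qquad
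\kappa=x(\tau X\tau)=\sum_{n\geq3}w_{n-1}^3x_n
\]
are invariant. Note that $\kappa^3=0$ and $x_2^r=x_2+\lambda r\kappa$.

\begin{lemma}\label{basis}
For each $n\geq3$ there is a homogeneous invariant element
$y_n=x_n+\sum_{m>n}c_{nm}x_m$ with $c_{nm}\in W$.
\end{lemma}

\begin{proof}
We choose the $c_{nm}$ in turn. Let $y$ be a partial sum for which $\theta y$
involves only $x_m,x_{m+1},\dots$, where $m>n$. Let $\varphi$ be the coefficient
of $x_m$ in $\theta y$. From $\theta^3y=0$ we get $\theta^2\varphi=0$.

By \eqref{xaction}, $\Gamma$ fixes $x_3,x_4,\dots$ modulo $\lambda^2$, as it
fixes $W$. So $\varphi=\lambda^2\varphi'$, where $\delta^2\varphi'=0$ and
$|\varphi'|=2(3^m-3^n)-20$. By Lemma \ref{gap}, $\varphi=\theta c$ for some
$c\in W$. Now replace $y$ by $y-cx_m$.
\end{proof}

Fix such $y_n$. They satisfy $y_n^3=0$, and $x_2,y_3,y_4,\dots$ may be used as
generators of $Z$. A series in the $y_n$ alone is invariant exactly when its
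coefficients are. In particular $\kappa=\sum\kappa_ny_n$ with $\kappa_n\in W$
invariant. Define an ideal in the ring of invariants of $Z$ by
\[
J=\Big\{\sum_{n\geq3}y_n\gamma_n\ :\ \gamma_n\in\m^2\text{ invariant}\Big\}.
\]
It contains every invariant element of $\m^3$ that does not involve $x_2$.

\begin{lemma}\label{omega}
The element $\omega=\lambda^6x_2^2\kappa-\lambda^2w_3x_2\kappa^2$ lies in $J$.
\end{lemma}

\begin{proof}
The formulas for $x_2^r$ and $w_3^r$, with $\kappa^3=0$, show that $\omega$ is
invariant. They also show that
$\nu=w_3\kappa+\lambda^4x_2-\lambda^3\sigma$ is invariant. Put
$\sigma'=\sigma-\lambda x_2$, which does not involve $x_2$. The element
\[
\kappa\sigma(\lambda^4\sigma-\lambda\nu)
=\kappa(\lambda x_2+\sigma')(\lambda^5x_2+2\lambda^4\sigma'-\lambda w_3\kappa)
\]
lies in $J$. On expanding the right side, the terms involving $x_2$ add up to
$\omega$. So the difference is an invariant cubic form not involving $x_2$, and
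it too lies in $J$.
\end{proof}

\section{Construction of the comparison map}\label{s:map}

In this section $M$ is any comodule.

\subsection{An approximate action of $\Gamma$}
Given a series $\mathbf v$ over a $W$-algebra, write
$x(\mathbf v)=v_2x_2+\sum_{n\geq3}\tilde v_ny_n$ and put
\[
E(\mathbf v)=\exp(v_2x_2)\prod_{n\geq3}\exp(\tilde v_ny_n).
\]
Since $x_2^3=y_n^3=0$, we have
$E(\mathbf v+\mathbf v')=E(\mathbf v)E(\mathbf v')$. If the coefficients of
$\eps$ have cube zero, then $E(\eps)=(1+\eps)_M$. Indeed, both sides turn sums
into products, and both equal $\exp(\eps_0x(\mathbf v))$ when
$\eps=\eps_0\mathbf v$ with $\eps_0^3=0$.

Define $V_r=E(-\zeta)\,U$. The substitution $g\mapsto g+\eps$ sends $\zeta$ to
$\zeta+\eps$, so by \eqref{conj} it leaves $V_r$ unchanged. An element of
$\Sigma$ fixed by all these substitutions is killed by each
$\partial/\partial\zeta_n$, and so lies in $\overline\Sigma$. Thus $V_r$ is a
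polynomial of degree at most 2 in $r$, whose coefficients are
$k[\lambda]$-linear operators on $W\otimes M$. When $r=0$ we have $g=1+\zeta$,
so $V_0=1$. By \eqref{Ulinear}, $V_r\,a=a^r\,V_r$ for $a\in Z$.

To describe the failure of $V_r$ to be an action, consider the series
\[
\exp(-a\kappa)\prod_{n\geq3}\exp(a\kappa_ny_n)
\]
in a variable $a$. It turns sums into products and has no linear term, so its
derivative vanishes. It therefore equals $H(a^3)$ for a series $H$ with
$H(a+a')=H(a)H(a')$. The constant term of $H$ is 1, and its other coefficients
lie in $J$. Put
\[
A_1=\lambda x_2^2\kappa,\qquad A_2=\lambda^2x_2\kappa^2,\qquad
\eta=w_3r'-\lambda^5rr'+\lambda^5r'^2 .
\]
All products $A_iA_j$ vanish. We have $A_1^r=A_1+2rA_2$, $A_2^r=A_2$ and
$\omega=\lambda^5A_1-w_3A_2$.

\begin{lemma}\label{error}
We have $V_rV_{r'}=C(r,r')\,V_{r+r'}$, where
\[
C(r,r')=\big(1-\eta(rA_1+r^2A_2)\big)\,H(\lambda^4r\eta).
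\]
\end{lemma}

\begin{proof}
Take the universal composable arrows $(X,g)$ and $(X^r,g')$, with series $\zeta$
and $\zeta'$. Write $x(\zeta')=\zeta_2'x_2+\sum\tilde\zeta'_n\,y_n(X^r)$.
Conjugation by $g_M$ takes $y_n(X^r)$ to $y_n(X)$, and $x_2$ to
$x_2+\lambda r\kappa$. Hence
\[
V_rV_{r'}\varphi=E(-\zeta)\exp\big(-\zeta_2'(x_2+\lambda r\kappa)\big)
\prod_n\exp(-\tilde\zeta_n'y_n)\;(g'g)_M\,\varphi(X^{r+r'}).
\]
By \eqref{zetacocycle},
$V_{r+r'}\varphi=E(-\zeta)E(-\zeta'g)(g'g)_M\varphi(X^{r+r'})$, where
\[
x(\zeta'g)=\zeta_2'x_2+\sum_n(\tilde\zeta_n'+\lambda r\zeta_2'\kappa_n)y_n .
\]
Setting $a=\zeta_2'x_2$ and $a'=\lambda r\zeta_2'\kappa$, we obtain
\[
C=\exp(-a-a')\exp(a)\exp(a')\;H\big((\lambda r\zeta_2')^3\big).
\]
For commuting $a,a'$ of cube zero, direct expansion gives
\[
\exp(-a-a')\exp(a)\exp(a')=1-a^2a'-aa'^2 .
\]
Finally, $r^3=\lambda r$, and
$\zeta_2'^3=w_3^rr'+\lambda^5r'^2=\eta$ by \eqref{zetacube}.
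\end{proof}

If $M$ is shallow, then $U=(1+x(\zeta))V_r$ and $C$ acts as 1. So $V_r$ is the
operator of Definition \ref{defE}, and it is an action of $\Gamma$, as promised.

\subsection{A matrix factorization}

\begin{proposition}\label{MF}
There are natural operators $\alpha_0,\alpha_1$ on $W\otimes M$, of degrees $-4$
and $-8$, and invariant elements $\gamma_n\in\m^2$ independent of $M$, such that
\[
\alpha_0\alpha_1=\alpha_1\alpha_0=\sum_{n\geq3}y_n\gamma_n .
\]
The $\alpha_i$ commute with all invariant elements of $Z$. If $M$ is shallow,
then $\alpha_0=\theta$ and $\alpha_1=\theta^2/2$.
\end{proposition}

\begin{proof}
We first change $C$ by a coboundary. For $c\in Z$, the coboundary of the cochain
$cr^2$ is
\[
d(cr^2)=cr^2+c^rr'^2-c(r+r')^2=c\,rr'+(c^r-c)r'^2 .
\]
Let $b=r^2r'+rr'^2$ and $\mu=w_3A_1-\lambda^6A_2$. Then
\[
\mu^r-\mu=r(2w_3A_2-\lambda^5A_1)+r^2\lambda^5A_2,
\]
while, using $r^3=\lambda r$,
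\[
\eta(rA_1+r^2A_2)=\mu\,rr'+(w_3A_2-\lambda^5A_1)r^2r'
+\lambda^5A_1rr'^2+\lambda^5A_2r^2r'^2 .
\]
Comparing coefficients gives the first of the identities
\[
\eta(rA_1+r^2A_2)=d(\mu r^2)-\omega b,\qquad r\eta=d(w_3r^2)-\lambda^5b .
\]
The second follows from $d(w_3r^2)=w_3rr'-\lambda^5rr'^2$.

Now put $V'_r=(1+\mu r^2)\,H(-\lambda^4w_3r^2)\,V_r$. Since the products
$A_iA_j$ vanish and $H$ turns sums into products, Lemma \ref{error} becomes
\begin{equation}\label{normalized}
V'_rV'_{r'}=(1+\omega b)\,H(-\lambda^9b)\,V'_{r+r'} .
\end{equation}
The factor in front is symmetric in $r$ and $r'$. By Lemma \ref{omega}, it
differs from 1 by a polynomial in $r,r'$ with coefficients in $J$.

Write $V'_r=1+r\theta_1+r^2\theta_2$. The $\theta_i$ commute with invariant
elements of $Z$. Compare the coefficients of $rr'^2$ and $r^2r'$ in
\eqref{normalized}, noting that neither monomial occurs in $V'_{r+r'}$. We get
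\[
\theta_1\theta_2=\theta_2\theta_1=j_0+j_1\theta_1+j_2\theta_2
\]
with $j_0,j_1,j_2\in J$ independent of $M$. Take $\alpha_0=\theta_1-j_2$ and
$\alpha_1=\theta_2-j_1$. Their product in either order is $j_0+j_1j_2\in J$. On
a shallow comodule, $J$ acts as zero and $V'_r=V_r$.
\end{proof}

\subsection{The complex $\K(M)$}
For $j\in\mathbb Z$, let $[j]$ be a symbol of bidegree $(j,6j)$ if $j$ is even
and $(j,6j-2)$ if $j$ is odd. Let
\[
\K(M)=\bigoplus_{j\in\mathbb Z}\,[j]\otimes W\otimes M\otimes\Lambda .
\]
Reading the subscript of $\alpha_j$ modulo 2, define
\[
d([j]\varphi\,z)=[j+1](\alpha_j\varphi)\,z+(-1)^j\sum_{n\geq3}
\Big([j](y_n\varphi)\,z_nz-[j+2](\gamma_n\varphi)\,
\frac{\partial z}{\partial z_n}\Big)
\]
for $\varphi\in W\otimes M$ and $z\in\Lambda$. The sum is finite, and $d$ has
bidegree $(1,0)$. The square of the first term sends $[j]\varphi z$ to
$[j+2](\alpha_0\alpha_1\varphi)z$. The square of the second sends it to
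$-[j+2](\sum y_n\gamma_n\varphi)z$. The two terms anticommute, so $d^2=0$ by
Proposition \ref{MF}.

The functor $\K$ is exact, so $H^*\K$ is a $\delta$-functor. Each monomial
$z\in\Lambda$ gives a cocycle $[0]z\in\K(k)$, and hence a natural map from the
primitives of $M$ to $H^*\K(M)$. The $\delta$-functor $\Ext_P^*(k,-)$ is
universal, because it is effaced by $M\to P\otimes M$
\cite[Proposition 2.2.1]{Tohoku}. These maps therefore extend to a map of
$\delta$-functors
\[
\Psi:\Ext_P(k,M)\otimes\Lambda\to H^*\K(M).
\]
If $M$ is shallow, the $\gamma_n$ act as zero. Setting all $z_n=0$ is then a
chain map from $\K(M)$ to the periodic complex computing $\Hh(\E(M))$. Composing
with $\Psi(-\otimes1)$ gives a map of $\delta$-functors on shallow comodules,
\[
\Phi:\Ext_P(k,M)\to\Hh(\E(M)).
\]

If $M$ is zero below degree $c$, the sources and targets of $\Phi$ and $\Psi$
all vanish for $u<c-2$. For the targets this is clear. For $\Ext_P$ it follows
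from the May spectral sequence, in which the only generator with $u<0$ is the
exterior class $h_{10}$.

Up to sign, $b_{10}$ is the class of the extension
\[
0\to k\to Y\xrightarrow{d/d\xi_1}\Sigma^4Y\to\Sigma^{12}k\to0,
\]
where $\Sigma^i$ denotes suspension. Tensoring with $M$ and composing the two
connecting maps defines an action of $b_{10}$ on both targets. This action is
invertible. For shallow $M$ we have $\E(Y\otimes M)=Y\otimes\E(M)$, which is
acyclic by \eqref{Yacyclic}. In particular $\K(Y)$ is acyclic, since $\m Y=0$.
So $\K(Y\otimes M)$ is acyclic for all $M$, by filtering $M$ by degree and using
the vanishing range. Hence $\Phi$ and $\Psi$ extend to
\[
L(M):=b_{10}^{-1}\Ext_P(k,M).
\]

\section{The comparison map is an isomorphism}\label{s:iso}

We test the maps on the comodule $P'=k[\xi_1^3,\xi_2^3,\dots]$, on which $\m$
acts as zero. By change of rings to the primitively generated Hopf algebra
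$P_1=P/(\xi_1^3,\xi_2^3,\dots)$,
\begin{equation}\label{LP}
L(P')=E[h_{10},h_{20},\dots]\otimes k[b_{10}^{\pm1},b_{20},b_{30},\dots],
\end{equation}
where $E[\,\cdot\,]$ denotes an exterior algebra. The class $h_{n0}$ has
bidegree $(1,|\xi_n|)$, and $b_{n0}$ has bidegree $(2,3|\xi_n|)$.

\subsection{The model for $P'$}
Let $p_n=\xi_n^3$ and $\mathbf p=1+\sum p_n\tau^n$, and define $q_n$ by
$X\mathbf p=\sum q_n\tau^n$. Then $\E(P')=k[p_n,q_n:n\geq1]$, and $q_1=\lambda$.
The action is $\mathbf p^r=(1+rX)\mathbf p$, so
\[
p_n^r=p_n+rq_n,\qquad q_n^r=q_n .
\]
Put $p_0=1$ and $q_0=0$. For $n\geq1$ we have 1-cocycles and invariants
\[
e_n=rp_{n-1}-r^2q_{n-1},\qquad N_n=p_n^3-\lambda q_n^2p_n .
\]

\begin{lemma}\label{modelP}
The monomials in the $e_n$ (each occurring at most once), the $N_n$ and
$b_{10}^{\pm1}$ form a basis of $\Hh(\E(P'))$. In particular, $\Hh(\E(P'))$ and
$L(P')$ have the same finite dimension in each bidegree.
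\end{lemma}

\begin{proof}
Filter the cobar complex of $\Gamma$ by polynomial degree in the $p_n$ and
$q_n$. The filtration is multiplicative, and its length is bounded in terms of
$u$. In the associated graded, $r^3=0$, and $\theta$ becomes the derivation
$\sum q_n\,\partial/\partial p_n$.

For this derivation, $k[p_n,q_n]$ is the sum of a free module and
$k[p_n^3]\otimes(k\oplus k\{p_n,q_n\})$. The class $e_{n+1}$ classifies a free
extension $0\to k\{p_n,q_n\}\to D\to k\to0$, up to suspension. So for any
$D$-comodule $N$, cup product with it is an isomorphism
$\Hh(N)\to\Hh(k\{p_n,q_n\}\otimes N)$; compare \cite[\S5.1]{Belmont}. Also
$\Hh(k)=E[e_1]\otimes k[b_{10}^{\pm1}]$. Thus the leading terms of the stated
monomials form a basis of the localized $E_1$ page. The monomials are cocycles,
so the spectral sequence collapses.

For the last statement, $e_n$ has the bidegree of $h_{n0}$, and $N_n$ has that
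of $b_{n+1,0}/b_{10}$.
\end{proof}

\begin{proposition}\label{test}
The maps $\Phi$ and $\Psi$ are isomorphisms for $M=P'$.
\end{proposition}

\begin{proof}
Since $\m P'=0$, we have $H^*\K(P')=\Hh(\E(P'))\otimes\Lambda$. By Lemma
\ref{modelP}, it suffices to prove that both maps are injective. We begin with
$\Phi$, whose kernel is preserved by $b_{10}^{\pm1}$ and by two further kinds of
operations.

First, consider the subcomodule $M_n=P'\{1,\xi_n\}$ of $P$. It is shallow, and
it is coinduced from the $P_1$-comodule $k\{1,\xi_n\}$. So the connecting map of
\[
0\to P'\to M_n\to\Sigma^{|\xi_n|}P'\to0
\]
is multiplication by $h_{n0}$ on $L(P')$, up to sign. In $\E(M_n)$, the element
$\xi_n^r-\xi_n$ is the coefficient of $\tau^n$ in $(r-r^2X)\mathbf p\tau$, which
is $e_n$. So on $\Hh(\E(P'))$ the connecting map is multiplication by $\pm e_n$.
Hence $\ker\Phi$ is closed under multiplication by each $h_{n0}$, and
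\begin{equation}\label{nonzero}
\Phi(h_{10}h_{20}\cdots h_{n0})=\pm e_1e_2\cdots e_n\neq0 .
\end{equation}

Second, the right coaction of $P'$ on itself commutes with the left coaction of
$P$. By naturality, $\ker\Phi$ is a right $P'$-subcomodule of $L(P')$. On
\eqref{LP} this is the multiplicative coaction induced by the conjugation
$\eps\mapsto\eps g$:
\[
h_{n0}\mapsto\sum_{i=1}^nh_{i0}\otimes\xi_{n-i}^{3^i},\qquad
b_{n0}\mapsto\sum_{i=1}^nb_{i0}\otimes\xi_{n-i}^{3^{i+1}} .
\]
Thus $h_{10}\cdots h_{n0}$ is primitive. Moreover,
$b_{n+1,0}/b_{10}\mapsto\xi_n^9$ identifies the comodule
$k[b_{10}^{\pm1},b_{20},\dots]$ with
$k[b_{10}^{\pm1}]\otimes k[\xi_1^9,\xi_2^9,\dots]$, whose primitives are
$k[b_{10}^{\pm1}]$.

Suppose that $\ker\Phi\neq0$. Multiplying by suitable $h_{i0}$, we find that
$\ker\Phi$ meets the subcomodule
$h_{10}\cdots h_{n0}\cdot k[b_{10}^{\pm1},b_{20},\dots]$ nontrivially for some
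$n$. A nonzero comodule contains a nonzero primitive, so
$h_{10}\cdots h_{n0}\in\ker\Phi$. This contradicts \eqref{nonzero}.

The same argument shows that if $\ker\Psi\neq0$, it contains
$h_{10}\cdots h_{n0}\otimes z$ for some $n$ and some nonzero
$z\in k[b_{10}^{\pm1}]\otimes\Lambda$. On $\Hh(\E(P'))\otimes\Lambda$, the
connecting map for $M_i$ is $\pm e_i$ plus terms that raise the exterior degree
in $\Lambda$. So the part of $\Psi(h_{10}\cdots h_{n0}\otimes z)$ of least
exterior degree is $\pm e_1\cdots e_n$ times the corresponding part of $z$. This
is nonzero by Lemma \ref{modelP}, again a contradiction.
\end{proof}

\subsection{Passage to other comodules}

\begin{proof}[Proof of Theorems \ref{shallow} and \ref{general}]
We give the argument for $\Phi$ on shallow comodules. It applies verbatim to
$\Psi$ on all comodules.

Say that $\Phi$ is \emph{$d$-connected} at $M$ if it is surjective for $u<d$ and
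injective for $u<d-6$. Connecting maps lower $u$ by 6. So by the five lemma,
this property passes from the outer terms of a short exact sequence to the
middle term.

Suppose that $\Phi$ is $d$-connected at $k$. This holds for $d=-2$ by the
vanishing range. Then $\Phi$ is $(d+c)$-connected at every $M$ that is zero
below degree $c$. For finite $M$ this follows by induction on the dimension. In
general, $M$ has finite subcomodules whose quotients vanish below any given
degree, and the vanishing range applies to these quotients.

Now $P'/k$ is zero below degree 12, so $\Phi$ is $(d+12)$-connected at $P'/k$.
It is an isomorphism at $P'$ by Proposition \ref{test}. The five lemma, applied
to $0\to k\to P'\to P'/k\to0$, shows that $\Phi$ is $(d+6)$-connected at $k$. By
induction it is $d$-connected at $k$ for all $d$, and so it is an isomorphism
for every $M$.
\end{proof}

\section{The sphere}\label{s:sphere}

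The comodule $Q^f$ is not shallow for $f\geq2$, but it is determined locally by
its shallow quotients.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\overline Q=Q/a_0^2$. By \eqref{Qcoaction}, $x_n$ acts on $Q$ as
$-a_0\,\partial/\partial a_n$, so each $\overline Q^f$ is shallow. For an arrow
$(X,g)$, formula \eqref{Qcoaction} sends $\mathbf a$ to
\[
\Big(\mathbf a-a_0(r-r^2X)-a_0\sum_{n\geq2}\zeta_n\tau^{n-1}\Big)(1+rX)^{-1}.
\]
Modulo $a_0^2$, the image of any polynomial has degree at most one in the
$\zeta_n$, and its term of degree zero is given by \eqref{action}. Therefore
$\E(\overline Q^f)=W\otimes\overline Q^f$ with the action \eqref{action}, and
Theorem \ref{shallow} gives
\begin{equation}\label{Qbar}
L(\overline Q^f)\cong\Hh(W\otimes\overline Q^f).
\end{equation}

The subspace $k\{a_0^2,a_0a_1,a_1^2\}$ of $Q^2$ is a copy of $Y$, both for $P$
and for $\Gamma$. So multiplication by $a_0^2$ factors as
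\[
Q^{f-2}\to Y\otimes Q^{f-2}\to Q^f,
\]
and there is a similar factorization of $\Gamma$-modules after tensoring with
$W$. We have $\Hh(Y\otimes W\otimes Q^{f-2})=0$ by \eqref{Yacyclic}. We also
have $L(Y\otimes Q^{f-2})=0$ by Theorem \ref{general}, because
$\K(Y\otimes Q^{f-2})$ is acyclic. Hence $a_0^2$ acts as zero on both sides, and
there are short exact sequences
\begin{gather*}
0\to L^{s,t}(Q^f)\to L^{s,t}(\overline Q^f)\to L^{s+1,t}(Q^{f-2})\to0,\\
0\to\Hh^{s,t}(W\otimes Q^f)\to\Hh^{s,t}(W\otimes\overline Q^f)\to
\Hh^{s+1,t}(W\otimes Q^{f-2})\to0 .
\end{gather*}
The middle terms are finite-dimensional and are isomorphic by \eqref{Qbar}. The
right-hand terms have equal dimensions by induction on $f$, being zero for
$f<2$. So the left-hand terms have equal dimensions. The statement about
$\Ext_A$ follows from \eqref{splitting}.
\end{proof}

We close with two examples of reading off the answer.

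\begin{example}
Below degree 44, the module $W\otimes Q^1$ agrees with
$k[\lambda]\{a_0,a_1,a_2\}$. This is the sum of $k\{a_1,a_0\}$ and the free
modules $\lambda^j\cdot k\{a_2,\lambda a_1,\lambda a_0\}$. So in weight one and
in the range $u<36$ there are exactly two $b_{10}$-towers, with $u=0$ and $u=2$.
\end{example}

\begin{example}
The ideal $(\lambda,a_0,a_1)$ of $W\otimes Q$ is stable under $\Gamma$, and
$\Gamma$ acts trivially on the quotient. So this ideal contains $\im\theta^2$.
The norm of an element $\varphi$ under $\Gamma$ is invariant, and is congruent
to $\varphi^3$ modulo the ideal. Hence the polynomial ring on the norms of
$w_3,w_4,\dots$ and $a_2,a_3,\dots$ injects into $\ker\theta/\im\theta^2$. Each
of its monomials contributes an infinite $b_{10}$-tower to the Adams $E_2$ page
of the sphere, and these towers are linearly independent.
\end{example}

\begin{thebibliography}{BEH87}

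\bibitem[Ada66]{Adams}
J.~F. Adams, \emph{A periodicity theorem in homological algebra}, Proc.
Cambridge Philos. Soc. \textbf{62} (1966), 365--377.

\bibitem[And15]{Andrews}
M.~Andrews, \emph{The $v_1$-periodic part of the Adams spectral sequence at an
odd prime}, Ph.D. thesis, MIT, 2015.

\bibitem[Bau08]{Bauer}
T.~Bauer, \emph{Computation of the homotopy of the spectrum tmf}, Geom. Topol.
Monogr. \textbf{13} (2008), 11--40.

\bibitem[Bel20]{Belmont}
E.~Belmont, \emph{Localizing the $E_2$ page of the Adams spectral sequence},
Algebr. Geom. Topol. \textbf{20} (2020), 1965--2028. Numbering refers to
arXiv:1901.03787.

\bibitem[BEH87]{BEH}
R.-O. Buchweitz, D.~Eisenbud and J.~Herzog, \emph{Cohen--Macaulay modules on
quadrics}, Lecture Notes in Math. \textbf{1273}, Springer, 1987, 58--116.

\bibitem[Eis80]{Eisenbud}
D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an
application to group representations}, Trans. Amer. Math. Soc. \textbf{260}
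(1980), 35--64.

\bibitem[Gro57]{Tohoku}
A.~Grothendieck, \emph{Sur quelques points d'alg\`ebre homologique}, T\^ohoku
Math. J. \textbf{9} (1957), 119--221.

\bibitem[Mil78]{Miller}
H.~R. Miller, \emph{A localization theorem in homological algebra}, Math. Proc.
Cambridge Philos. Soc. \textbf{84} (1978), 73--84.

\bibitem[OT70]{OT}
F.~Oort and J.~Tate, \emph{Group schemes of prime order}, Ann. Sci. \'Ecole
Norm. Sup. (4) \textbf{3} (1970), 1--21.

\bibitem[Pal01]{Palmieri}
J.~H. Palmieri, \emph{Stable homotopy over the Steenrod algebra}, Mem. Amer.
Math. Soc. \textbf{151} (2001), no.~716.

\bibitem[Rav04]{Ravenel}
D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres},
2nd ed., AMS Chelsea, 2004.

\end{thebibliography}

\end{document}
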